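\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\bf An elementary approach to the extinction profile of a singular diffusion equation with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radially symmetric self-similar solutions which vanish in finite time are considered for the equation
$$
\partial_t u-\mathrm{div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^q=0, \qquad \frac{2N}{N+1}<p<2, \quad p-1<q<\frac p2.
$$
Iagar and Lauren\c{c}ot showed that a fast decaying profile exists, found its two-term expansion at infinity, and proved that it is unique when $N=1$. A short proof of these results is given, based only on sign arguments for ordinary differential equations. One additional step yields \emph{uniqueness in every dimension}, as they conjectured.
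\end{abstract}

\section{Introduction}

This paper deals with self-similar extinction for the equation
\begin{equation}\label{eq1}
\partial_t u-\mathrm{div}(|\nabla u|^{p-2}\nabla u)+|\nabla u|^q=0, \qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
in any dimension $N\ge1$, under the assumption
\begin{equation}\label{range}
\frac{2N}{N+1}<p<2, \qquad p-1<q<\frac p2.
\end{equation}
For such $p$, the diffusion tends to keep solutions positive, while the absorption pushes them to zero. The outcome depends on $q$ and has been described by Iagar and Lauren\c{c}ot in a series of papers beginning with \cite{IL12}. Three cases are relevant here.

$\bullet$ For $p/2<q<p-N/(N+1)$, there is a unique radially symmetric self-similar very singular solution \cite{IL13}.

$\bullet$ For $q=p-1$, extinction is described by a solution with separate variables. The uniqueness of its profile is obtained in \cite{IL17} from a Pohozaev functional.

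$\bullet$ In the range \eqref{range}, solutions with rapidly decaying data vanish in finite time at a self-similar rate \cite{IL18}. The corresponding profiles are constructed in \cite{IL24}, and they are our subject.

\medskip

\noindent\textbf{Main results.} With
$$
\alpha:=\frac{p-q}{p-2q}, \qquad \beta:=\frac{q-p+1}{p-2q},
$$
the function $(T-t)^\alpha f(|x|(T-t)^\beta)$ solves Eq.~\eqref{eq1} when
\begin{equation}\label{ODE}
(|f'|^{p-2}f')'+\frac{N-1}{r}|f'|^{p-2}f'+\alpha f+\beta rf'-|f'|^q=0, \qquad r>0.
\end{equation}
For $a>0$, let $f(\cdot;a)$ be the solution to \eqref{ODE} with $f(0;a)=a$ and $f'(0;a)=0$. We set
$$
\mu:=\frac\alpha\beta, \qquad K^*:=\frac1\mu\big[(p-1)(\mu+1)-N+1\big]^{1/(q-p+1)}, \qquad \theta:=\frac{N(p-1)-q(N-1)}{p-1},
$$
and define the set of fast decaying profiles by
$$
\cB:=\Big\{a>0\ :\ f(\cdot;a)>0 \text{ in } (0,\infty) \text{ and } \lim_{r\to\infty}r^\mu f(r;a)=K^*\Big\}.
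$$
The next two statements are Theorems~1.1 and~1.2 of \cite{IL24}.

\begin{theorem}[Uniqueness, $N=1$]\label{th.1}
If $N=1$, then $\cB$ consists of exactly one point.
\end{theorem}

\begin{theorem}[Existence and second order behavior, $N\ge1$]\label{th.2}
The set $\cB$ is non-empty and compact. For each $a\in\cB$ there is $A>0$ such that
\begin{equation}\label{tail}
f(r;a)=r^{-\mu}\big(K^*-Ar^{-\theta}+o(r^{-\theta})\big) \qquad \text{as } r\to\infty.
\end{equation}
\end{theorem}

In \cite{IL24}, existence is proved with the help of a gradient estimate for Eq.~\eqref{eq1} from \cite{IL12} and of several results from \cite{IL13}. The expansion \eqref{tail} comes from the stable manifold of a three-dimensional system, whose Taylor coefficients are studied at all orders. Uniqueness then combines \eqref{tail}, Hartman's linearization theorem, a shifting argument from \cite{FGV}, and the parabolic comparison principle.

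We use none of these tools. The only outside facts we need are local existence, uniqueness and continuous dependence for the Cauchy problem. Existence and \eqref{tail} both follow from one logistic-type equation for $r|f'|^{q-p+1}$. For uniqueness, we compare two profiles at the points where their logarithmic slopes $-rf'/f$ agree. As this comparison does not involve translations in space, it also gives the following result, conjectured in \cite{IL24}.

\begin{theorem}[Uniqueness, $N\ge2$]\label{th.3}
If $N\ge2$, then $\cB$ consists of exactly one point.
\end{theorem}

We know of no earlier proof of Theorem~\ref{th.3}. The difficulty of such uniqueness questions is discussed in the introduction of the recent work \cite{IM26}.

Several ingredients are borrowed. The shooting on $r^\mu f$ and the normalization $f(0)=1$ follow \cite{IL24, IL13, Shi04}, and Lemma~\ref{lem.max} is a short version of an argument in \cite[Section~2.1]{IL24}. Our functions $Z$ and $G$ are $Z$ and $\alpha X-\beta Y$ in the notation of \cite[Section~3.2]{IL24}. The mass inequality in Lemma~\ref{lem.shoot} is a standard device, see for instance \cite{BV06}. Finally, monotonicity of the logarithmic slope and continuation in the shooting parameter are familiar from the work of Kwong \cite{Kw89} and McLeod \cite{McL93} on ground states. Proposition~\ref{prop.comp} was suggested by their Sturm comparison with the functions $rf'+cf$, of which it is a nonlinear counterpart.

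\medskip

\noindent\textbf{Organization of the paper.} Existence is established in Section~\ref{sec.exist}, the expansion \eqref{tail} in Section~\ref{sec.tail}, and Theorem~\ref{th.1} in Section~\ref{sec.uniq}. At that point the results of \cite{IL24} are fully proved. Section~\ref{sec.dim} is needed only for Theorem~\ref{th.3}.

\section{Existence of fast decaying profiles}\label{sec.exist}

Set $m:=q-p+1$ and $Z_*:=(p-1)(\mu+1)-N+1$. By \eqref{range}, we have $0<m<(2-p)/2$ and
\begin{equation}\label{const}
\begin{gathered}
\mu+1=\frac1m, \qquad \mu>\frac{p}{2-p}>N, \qquad (2-p)(\mu+1)=2+\frac1\beta,\\
Z_*=(\mu K^*)^m>0, \qquad \theta=\frac{mZ_*}{p-1}=1-\frac{m(N-1)}{p-1}.
\end{gathered}
\end{equation}
Throughout the paper, a dot stands for the operator $r\,d/dr$.

\subsection{Normalization and basic identities}

For $\kappa\ge0$, let $v=v(\cdot;\kappa)$ be the solution to
\begin{equation}\label{CP}
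(r^{N-1}F)'=r^{N-1}\big(H-\kappa|v'|^q\big), \qquad v(0)=1, \quad v'(0)=0,
\end{equation}
where
$$
F:=-|v'|^{p-2}v', \qquad H:=\alpha v+\beta rv'=\beta r^{1-\mu}(r^\mu v)'.
$$
In integral form, \eqref{CP} is a Volterra system for $(v,F)$ with the bounded kernel $(s/r)^{N-1}$. Its nonlinearities $|F|^{(2-p)/(p-1)}F$ and $|F|^{q/(p-1)}$ are locally Lipschitz continuous. Hence it has a unique maximal solution $(v,F)$, which depends continuously on $\kappa$, uniformly on compact intervals. Moreover, $F\sim\alpha r/N$ as $r\to0$.

Setting $w(r;\kappa):=\kappa^{1/m}r^\mu v(r;\kappa)$, a change of scale gives
\begin{equation}\label{scale}
f(r;a)=a\,v(\lambda r;\kappa), \quad r^\mu f(r;a)=w(\lambda r;\kappa), \quad \text{with } \lambda=a^{(2-p)/p}, \ \kappa=a^{(2q-p)/p}.
\end{equation}
Since $a\mapsto\kappa$ is a homeomorphism of $(0,\infty)$, it is enough to study $v$.

Let $J$ be the largest interval $(0,r_+)$ on which $v$ exists and is positive. At a zero of $F$ in $J$ we would have $F'=\alpha v>0$, so $F>0$ in $J$. Thus $v$ is smooth and decreasing in $J$, and $H<\alpha$ there. By \eqref{CP}, the function $g:=-v'$ satisfies
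\begin{equation}\label{bound}
0<F=g^{p-1}\le\frac{\alpha r}{N} \qquad \text{in } J.
\end{equation}
In particular, $J$ is bounded only if $v$ vanishes at its right endpoint. Let $R=R(\kappa)$ be the first zero of $H$ in $J$. If there is none, then $r^\mu v$ is increasing, so $J=(0,\infty)$, and we put $R=\infty$. It follows from \eqref{bound} that $\inf_\kappa R(\kappa)>0$ and
\begin{equation}\label{unif}
v\to1 \quad\text{and}\quad H\to\alpha \quad \text{as } r\to0, \text{ uniformly in } \kappa\ge0.
\end{equation}

In $J$ we define
$$
Z:=\kappa rg^m, \qquad G:=\frac{rH}{F}, \qquad P:=\mu+1+\frac{\dot g}{g}.
$$
Differentiating $w$, $Z$ and $H$ gives
\begin{equation}\label{ids}
\dot w=\mu w-Z^{1/m}=\frac{\kappa^{1/m}}{\beta}r^\mu H, \qquad \dot Z=mPZ, \qquad \dot H=-\beta rgP.
\end{equation}
After division by $r^{N-2}F$, Eq.~\eqref{CP} reads $(p-1)\dot g/g+N-1=G-Z$, that is,
\begin{equation}\label{main}
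(p-1)P=Z_*-Z+G.
\end{equation}

\begin{lemma}\label{lem.max}
If $R<\infty$, then $H'(R)<0$ and $w\le w(R)<K^*$ in $J$.
\end{lemma}

\begin{proof}
At a zero of $H$ in $J$, we have $G=0$ and $Z=(\mu w)^m$. By \eqref{ids} and \eqref{main}, $H'$ has the sign of $w-K^*$ at that point. The case $w=K^*$ cannot occur there. Indeed, it would force $\kappa>0$, and $v$ would have the same Cauchy data as the explicit solution $\kappa^{-1/m}K^*r^{-\mu}$, which is unbounded near $r=0$.

Since $H'(R)\le0$, we deduce that $w(R)<K^*$ and $H'(R)<0$. At a next zero of $H$ in $J$ we would have both $w\le w(R)<K^*$ and $H'\ge0$, which is impossible. Hence $w$ attains its maximum over $J$ at $R$.
\end{proof}

\subsection{The shooting argument}

We consider the sets
\begin{align*}
\cA&:=\{\kappa\ge0\ :\ R<\infty\},\\
\cK&:=\{\kappa\ge0\ :\ R=\infty \text{ and } w\le K^* \text{ in } (0,\infty)\},\\
\cC&:=\{\kappa\ge0\ :\ w>K^* \text{ somewhere in } J\}.
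\end{align*}
By Lemma~\ref{lem.max}, they form a partition of $[0,\infty)$.

\begin{lemma}\label{lem.shoot}
The sets $\cA$ and $\cC$ are open in $[0,\infty)$, $0\in\cA$, and $\cC$ contains all large $\kappa$. Consequently, $\cK$ is a non-empty compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Both sets are open by continuous dependence, since $H$ changes sign at $R$ when $\kappa\in\cA$. By \eqref{unif}, there is $r_0>0$ such that $r_0\in J$ and $w(r_0)\ge\kappa^{1/m}r_0^\mu/2$ for every $\kappa$. Thus large values of $\kappa$ belong to $\cC$.

Let now $\kappa=0$ and assume that $R=\infty$. Then $r^{N-1}F$ is positive and increasing by \eqref{CP}. Since $\mu>N$, we also have $(r^{N-1}F)'=r^{N-1}H\ge\beta(r^Nv)'$. Integrating and using $H>0$, we find
$$
g^{p-1}\ge\beta rv>\frac\beta\mu r^2g.
$$
Therefore $g\le Cr^{-2/(2-p)}$, and $r^{N-1}F\le Cr^{N-p/(2-p)}\to0$ as $r\to\infty$, a contradiction. Hence $0\in\cA$. The last assertion follows from the connectedness of $[0,\infty)$.
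\end{proof}

If $\kappa>0$ belongs to $\cA\cup\cK$, then \eqref{ids} gives $Z^{1/m}<\mu w\le\mu K^*$ in $(0,R)$. Together with \eqref{main}, this shows that
\begin{equation}\label{signs}
0<Z<Z_*, \qquad G>0, \qquad P>0 \qquad \text{in } (0,R).
\end{equation}

\begin{lemma}\label{lem.K}
We have $\kappa\in\cK$ if and only if $v>0$ in $(0,\infty)$ and $w\to K^*$ as $r\to\infty$. In that case, $Z$ increases to $Z_*$.
\end{lemma}

\begin{proof}
Let $\kappa\in\cK$. By \eqref{ids}, \eqref{main} and \eqref{signs}, we have $(p-1)\dot Z>mZ(Z_*-Z)>0$, so $Z$ increases to $Z_*$. Since $Z^{1/m}<\mu w\le Z_*^{1/m}$, it follows that $w\to K^*$. Conversely, if $v>0$ and $w\to K^*$, then $R=\infty$ by Lemma~\ref{lem.max}. Hence $w$ is increasing and $\kappa\in\cK$.
\end{proof}

Thus $\cK$ is the image of $\cB$ under \eqref{scale}, and $\cB$ is non-empty and compact.

\section{The second order term as $r\to\infty$}\label{sec.tail}

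\begin{proof}[Proof of Theorem~\ref{th.2}]
Only \eqref{tail} remains to be shown. Let $\kappa\in\cK$ and set $D:=Z_*-Z$, which is positive and tends to zero. We insert $g=\kappa^{-1/m}r^{-\mu-1}Z^{1/m}$ and the first identity in \eqref{ids} in the definition of $G$. Using \eqref{const}, we get
$$
G=\beta\kappa^{(p-2)/m}\,r^{-1/\beta}\,Z^{(1-p)/m}\big(\mu w-Z^{1/m}\big).
$$
Since $\mu w\le Z_*^{1/m}$, there is $C>0$ such that
\begin{equation}\label{Gsmall}
0<G\le Cr^{-1/\beta}D, \qquad r\ge1.
\end{equation}
It then follows from \eqref{ids} and \eqref{main} that
$$
-\frac{\dot D}{D}=\frac{mZ}{p-1}\Big(1+\frac GD\Big)=\theta+O\big(D+r^{-1/\beta}\big).
$$
The right-hand side tends to $\theta>0$, so that $D=O(r^{-\theta/2})$. The error term is therefore integrable on $(1,\infty)$ with respect to $dr/r$, and $\ln(r^\theta D)$ has a finite limit. In other words, $D\sim d\,r^{-\theta}$ for some $d>0$, whence
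$$
Z^{1/m}=\mu K^*-\frac{Z_*^\mu d}{m}\,r^{-\theta}+o(r^{-\theta}).
$$
As $v\to0$ at infinity, we conclude that
$$
w(r)=r^\mu\int_r^\infty s^{-\mu-1}Z(s)^{1/m}\,ds=K^*-\frac{Z_*^\mu d}{m(\mu+\theta)}\,r^{-\theta}+o(r^{-\theta}).
$$
By \eqref{scale}, this is \eqref{tail} with $A>0$.
\end{proof}

\section{Comparison at equal slopes and uniqueness}\label{sec.uniq}

Let $\kappa\in\cA\cup\cK$. In $J$ we introduce the logarithmic slope $S$ and its logarithmic derivative,
$$
S:=\frac{rg}{v}, \qquad \psi:=\frac{\dot S}{S}=P+S-\mu.
$$
Since $H=\beta v(\mu-S)$, we have $0<S<\mu$ in $(0,R)$, and
\begin{equation}\label{ZG}
Z=(Sw)^m, \qquad G=\beta(\mu-S)S^{1-p}\,r^pv^{2-p}.
\end{equation}
In particular, $S\to\mu$ as $r\to\infty$ when $\kappa\in\cK$. In $(0,R)$ we also set
$$
h:=-\frac{\dot H}{H}=\frac{SP}{\mu-S}, \qquad Q:=qP+h-\frac qm.
$$
Note that $Q$ is a function of $(S,P)$ alone. It is the logarithmic derivative of $g^q/H$, and hence of $Z/G=\kappa g^q/H$ when $\kappa>0$.

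\begin{lemma}\label{lem.Q}
Let $\kappa\in\cA\cup\cK$ be positive. Then
\begin{equation}\label{eqP}
\dot P=P(mP-\theta)-\frac{QG}{p-1} \qquad \text{in } (0,R).
\end{equation}
If $N=1$, or if $S$ is non-decreasing in $(0,R)$, then $Q>0$ in $(0,R)$.
\end{lemma}

\begin{proof}
Since $\dot Z=mPZ$ and $\dot G=(mP-Q)G$, differentiating \eqref{main} gives
$$
(p-1)\dot P=mP(G-Z)-QG.
$$
Substituting $G-Z=(p-1)P-Z_*$, we obtain \eqref{eqP}.

Next, $\dot h/h=\dot P/P+\mu\psi/(\mu-S)=\dot P/P+h+P-\mu$, so that
$$
\dot Q=(qP+h)\frac{\dot P}{P}+h(h+P-\mu).
$$
Let $\equiv$ denote equality up to the product of $Q$ by a continuous function on $(0,R)$. The definitions of $Q$ and $h$, together with \eqref{eqP} and $P>0$, give
$$
qP+h\equiv\frac qm, \quad P-\mu\equiv1-\frac hq, \quad \frac{\dot P}{P}\equiv1-\theta-\frac{mh}{q}, \quad h\equiv\frac qm\cdot\frac{S}{q\mu+(1-q)S}.
$$
Hence $\dot Q\equiv q(1-\theta)/m-(1-q)h^2/q$. This means that $\dot Q=cQ+\Psi(S)$ for some continuous function $c$, where
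$$
\Psi(S):=\frac{q(N-1)}{p-1}-\frac{q(1-q)}{m^2}\left(\frac{S}{q\mu+(1-q)S}\right)^2.
$$
Since $q<1$, the function $\Psi$ is decreasing on $(0,\mu)$, and it is negative if $N=1$.

The derivative of $\widetilde Q:=Q\exp(-\int c\,dr/r)$ has the sign of $\Psi(S)$. Under either assumption, this sign never passes from negative to positive as $r$ increases. On any compact subinterval of $(0,R)$, the minimum of $\widetilde Q$ is thus attained at an endpoint. Now $Z/G\to0$ as $r\to0$. Also $Z/G\to\infty$ as $r\to R$, because $Z$ increases and $G\to0$, by $H(R)=0$ or by \eqref{Gsmall}. Therefore $Q$ is positive at points arbitrarily close to $0$ and to $R$, and so it is positive in $(0,R)$.
\end{proof}

The following comparison holds in every dimension.

\begin{proposition}\label{prop.comp}
Let $\kappa_0:=\min\cK$. If $\psi>0$ in $(0,\infty)$ for $\kappa=\kappa_0$, then $\cK=\{\kappa_0\}$.
\end{proposition}

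\begin{proof}
We attach the subscript $0$ to the functions associated with $\kappa_0$. Then $S_0$ is an increasing diffeomorphism from $(0,\infty)$ onto $(0,\mu)$, and $Q_0>0$ by Lemma~\ref{lem.Q}.

Assume for contradiction that $\cK$ contains some $\kappa>\kappa_0$, whose functions we write without subscript. Define $\rho(r)$ by $S_0(\rho(r))=S(r)$, and set $\bar P:=P_0\circ\rho$, $\bar Z:=Z_0\circ\rho$, and so on. Differentiating the definition of $\rho$ gives $\dot\rho/\rho=\psi/\bar\psi$. Hence, by \eqref{main},
\begin{equation}\label{delta}
1-\frac{\dot\rho}{\rho}=\frac{\delta}{\bar\psi}, \qquad \text{where } \ \delta:=\bar P-P=\frac{(Z-\bar Z)-(G-\bar G)}{p-1}.
\end{equation}
The logarithmic derivatives of $w$ and $r^pv^{2-p}$ are $\mu-S$ and $p-(2-p)S$. Since $\bar S=S$, we infer from \eqref{ZG} that
\begin{equation}\label{ratios}
r\frac{d}{dr}\ln\frac{Z}{\bar Z}=m(\mu-S)\frac{\delta}{\bar\psi}, \qquad r\frac{d}{dr}\ln\frac{G}{\bar G}=\big(p-(2-p)S\big)\frac{\delta}{\bar\psi}.
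\end{equation}

\emph{Step 1: near the origin.} As $r\to0$, both $g$ and $g_0$ are equivalent to $(\alpha r/N)^{1/(p-1)}$. It follows that $\rho\sim r$, $Z/\bar Z\to\kappa/\kappa_0>1$ and $G/\bar G\to1$. Choose $\varepsilon>0$ such that $Z>\bar Z$ and $(2-p)S<p$ in $(0,\varepsilon)$. If $\delta\le0$ in the whole of $(0,\varepsilon)$, then $G\le\bar G$ there by \eqref{ratios}, and \eqref{delta} gives $\delta>0$, which is absurd. There is thus $r_1\in(0,\varepsilon)$ at which $\delta>0$ and $Z>\bar Z$.

\emph{Step 2: the order persists.} Suppose that $\delta$ has a first zero $r_2>r_1$. By \eqref{ratios}, $Z/\bar Z$ increases on $[r_1,r_2]$. At $r_2$ we then have
$$
P=\bar P, \qquad \frac{\dot\rho}{\rho}=1, \qquad Q=\bar Q>0, \qquad G-\bar G=Z-\bar Z>0.
$$
Subtracting the two copies of \eqref{eqP}, we find $\dot\delta=\bar Q(G-\bar G)/(p-1)>0$ at $r_2$. This is impossible, since $\delta>0$ in $[r_1,r_2)$.

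Consequently, $Z/\bar Z$ is increasing and larger than $1$ on $[r_1,\infty)$. However, $S\to\mu$ and hence $\rho\to\infty$ as $r\to\infty$, so that $Z/\bar Z\to1$ by Lemma~\ref{lem.K}. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.1}]
Let $N=1$ and $\kappa=\kappa_0$. Then $\theta=1$, and $Q>0$ by Lemma~\ref{lem.Q}. At any zero of $\psi$ we have $\dot S=0$ and $0<P=\mu-S<1/m$, so that $\dot\psi=\dot P<0$ by \eqref{eqP}. Thus, if $\psi(r_1)\le0$ for some $r_1>0$, then $\psi<0$ in $(r_1,\infty)$ and $S$ decreases there. This is incompatible with $S<\mu$ and $S\to\mu$. Hence $\psi>0$, and Proposition~\ref{prop.comp} applies.
\end{proof}

\section{Uniqueness in dimension $N\ge2$}\label{sec.dim}

In higher dimensions, we verify the assumption of Proposition~\ref{prop.comp} by continuation from $\kappa=0$. The interval $[0,\kappa_0)$ is covered by the disjoint open sets $\cA$ and $\cC$, and $0\in\cA$, so it is contained in $\cA$. We rewrite \eqref{main} as
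\begin{equation}\label{psi}
(p-1)\psi=G-Z+(p-1)S+p-N.
\end{equation}
By \eqref{bound}, $G\ge NH/\alpha$ in $(0,R)$, and $Z\to0$ as $r\to0$ uniformly in $\kappa\in[0,\kappa_0]$. In view of \eqref{unif}, there is $\varepsilon>0$ such that
\begin{equation}\label{near0}
R>\varepsilon \quad\text{and}\quad \psi>0 \text{ in } (0,\varepsilon] \qquad \text{for all } \kappa\in[0,\kappa_0].
\end{equation}

\begin{lemma}\label{lem.strict}
(a) If $\kappa=0$, then $\psi>0$ in $(0,R)$.

(b) If $\kappa\in(0,\kappa_0]$ and $\psi\ge0$ in $(0,R)$, then $\psi>0$ in $(0,R)$.
\end{lemma}

\begin{proof}
(a) Here $Z=0$. At a first zero of $\psi$ in $(0,R)$, we have $\dot S=0$. Moreover, \eqref{psi} and $G>0$ give $S<(N-p)/(p-1)$, which is smaller than $p/(2-p)$ by \eqref{range}. It follows from \eqref{psi} and \eqref{ZG} that
$$
(p-1)\dot\psi=\dot G=\big(p-(2-p)S\big)G>0
$$
at that point, which is impossible at a first zero.

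(b) By Lemma~\ref{lem.Q}, $Q>0$. A zero of $\psi$ in $(0,R)$ is a minimum point, so $\dot\psi=0$ and $\ddot\psi\ge0$ there. At this point $\dot S=\ddot S=\dot P=0$, and hence $\dot Q=0$. Also $\dot G=\dot Z>0$ by \eqref{main}, \eqref{ids} and \eqref{signs}. Differentiating \eqref{eqP} then yields $\ddot\psi=\ddot P=-Q\dot G/(p-1)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.3}]
Let $I$ be the set of $\kappa\in[0,\kappa_0]$ such that $\psi\ge0$ in $(0,R(\kappa))$. It contains $0$ by Lemma~\ref{lem.strict}. It is closed, because an inequality $\psi(r)<0$ at some $r<R(\kappa)$ persists for nearby parameters, by \eqref{psi} and continuous dependence.

Let $\kappa\in I$ with $\kappa<\kappa_0$. Then $R<\infty$, and $\psi>0$ in $(0,R)$ by Lemma~\ref{lem.strict}. Furthermore, $S(R)=\mu$, so $\psi(R)=P(R)$, which is positive by Lemma~\ref{lem.max} and \eqref{ids}. We can thus pick $r_1>R$ in $J$ such that $H(r_1)<0$ and $\psi>0$ on $[\varepsilon,r_1]$. These properties persist for nearby parameters. Together with \eqref{near0}, they show that $I$ contains a neighborhood of $\kappa$ in $[0,\kappa_0]$.

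Therefore $I=[0,\kappa_0]$. By Lemma~\ref{lem.strict}, $\psi>0$ in $(0,\infty)$ for $\kappa=\kappa_0$, and Proposition~\ref{prop.comp} gives $\cK=\{\kappa_0\}$.
\end{proof}

\section{Discussion}

Since $\cK$ is a single point, Lemma~\ref{lem.shoot} implies that $\cA=[0,\kappa_0)$ and $\cC=(\kappa_0,\infty)$. The unique element $a^*$ of $\cB$ is thus a sharp threshold in every dimension. For $a<a^*$, the function $r^\mu f(r;a)$ increases on $(0,\infty)$ and exceeds $K^*$. For $a>a^*$, it stays below $K^*$ as long as it is positive. Our arguments concern only Eq.~\eqref{ODE}. They do not address whether $f(\cdot;a^*)$ describes general solutions to Eq.~\eqref{eq1} near their extinction time, a question raised in \cite[Section~5]{IL24}.

\end{document}
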